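# A direct proof that amalgamated free products of commutative C\*-algebras are residually finite-dimensional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korchagin proved that a full amalgamated free product of separable commutative unital C\*-algebras is residually finite-dimensional. The known proofs rely on the Exel–Loring free product theorem or on Voiculescu's theorem. We give a short proof that writes down the finite-dimensional representations explicitly, using only Schur's lemma and the spectral theorem. Separability is not needed.

## 1. Introduction

A C\*-algebra is *residually finite-dimensional* (RFD) if its finite-dimensional representations separate its points.

Let $A$ and $B$ be unital C\*-algebras with a common unital C\*-subalgebra $C$. The full amalgamated free product $A*_CB$ is generated by canonical images of $A$ and $B$ that agree on $C$. By its universal property, any two unital representations of $A$ and $B$ on the same Hilbert space that agree on $C$ define a representation of $A*_CB$. We omit the canonical maps from the notation.

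**Theorem.** *Let $A,B\supseteq C$ be commutative unital C\*-algebras. Then $A*_CB$ is RFD.*

### Previous proofs

Exel and Loring [EL, Theorem 3.2] proved that the free product over $\mathbb C$ of two unital RFD algebras is RFD. This contains the case $C=\mathbb C$ of the theorem. Their proof rests on an approximation theorem from the same paper: every representation of an RFD algebra is a pointwise strong limit of finite-dimensional ones. That theorem is proved by approximating states and comparing their GNS representations. Hadwin [H] gave another route, through approximate unitary equivalence.

I know of three proofs for general $C$.

- **Korchagin [K]** proved the theorem for separable algebras. He repeatedly subdivides the spectrum of $C$, identifies an inductive limit of amalgamated products with a free product over $\mathbb C$, and applies the Exel–Loring theorem.
- **Courtney and Shulman [CS]** allow $A$ and $B$ to be separable algebras all of whose quotients are RFD, with $C$ central. They pass to an irreducible representation, in which $C$ acts by scalars. They then use Voiculescu's theorem and two approximation lemmas of Hadwin.
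- **Chirvasitu [C, Theorem 2.1]** gave the shortest deduction. He drops separability and assumes only that $C$ is central and that the fibres $A_p,B_p$ over the spectrum of $C$ are RFD. He identifies the fibres of $A*_CB$ with $A_p*_{\mathbb C}B_p$, uses the fact that fibres separate points, and applies the Exel–Loring theorem.

### What is new

The contribution of this note is the proof. Each argument above obtains its finite-dimensional representations from a substantial general theorem. In particular, Chirvasitu's argument is a reduction to the case $C=\mathbb C$, which it then quotes.

Here that input is replaced by one observation from linear algebra. If $E_0,\dots,E_m$ are projections with sum $1$ and $V$ is a finite-dimensional subspace, then the finite-rank projections onto the spaces $E_jV$ are still mutually orthogonal, and they agree exactly with the $E_j$ on $V$. Substituting them into a spectral Riemann sum produces the representations. The proof needs no earlier result about RFD algebras, no approximate unitary equivalence, and no identification of fibres or inductive limits.

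Two ideas are borrowed. The use of Schur's lemma to make $C$ scalar comes from [CS]. The plan of approximating both factors strongly on a common finite-dimensional subspace comes from [EL], and goes back to Choi's work on free groups [Ch].

## 2. The proof

We use two textbook facts [M, §§5.1 and 2.5].

1. The irreducible representations of a C\*-algebra separate its points, and central elements act in them as scalars (Schur's lemma).
2. Every unital representation of $C(X)$, with $X$ compact Hausdorff, has the form $f\mapsto\int f\,dE$ for a projection-valued Borel measure $E$ on $X$ (the spectral theorem).

Put $M=A*_CB$ and let $0\ne x\in M$. Choose an irreducible representation $\pi:M\to\mathcal B(H)$ with $\pi(x)\neq0$. Since $C$ commutes with $A$ and $B$, it is central in $M$. Hence $\pi(c)=\lambda(c)1$ for a character $\lambda$ of $C$.

Fix a finite set $S\subseteq A\cup B$, a nonzero finite-dimensional subspace $V\subseteq H$, and $\varepsilon>0$.

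**Step 1: take Riemann sums.** Identify $\pi(A)$ with $C(X)$, and let $E$ be its spectral measure. Partition $X$ into nonempty Borel sets $X_0,\dots,X_m$ on which each of the functions $\pi(a)$, $a\in S\cap A$, varies by at most $\varepsilon$. Choose $t_j\in X_j$, and put $E_j=E(X_j)$ and $\chi_j(a)=\pi(a)(t_j)$. Then

$$
\Big\|\pi(a)-\sum_{j=0}^m\chi_j(a)E_j\Big\|\le\varepsilon
\qquad(a\in S\cap A). \tag{1}
$$

Each $\chi_j$ is a character of $A$. It restricts to $\lambda$ on $C$, because $\pi(c)$ is the constant function $\lambda(c)$. The same construction for $B$ gives projections $F_0,\dots,F_n$ and characters $\psi_0,\dots,\psi_n$ of $B$ that restrict to $\lambda$.

**Step 2: shrink the projections.** The space

$$
K=\sum_{j=0}^m E_jV+\sum_{k=0}^n F_kV
$$

is finite-dimensional and contains $V$. For $j\ge1$, let $P_j\in\mathcal B(K)$ be the orthogonal projection onto $E_jV$. These projections are mutually orthogonal, since the $E_j$ are. Put $P_0=1_K-\sum_{j\ge1}P_j$. Then

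$$
P_jv=E_jv\qquad(v\in V,\ 0\le j\le m). \tag{2}
$$

Indeed, in the sum $v=E_0v+\dots+E_mv$, the term $E_jv$ lies in $E_jV$ and the other terms are orthogonal to $E_jV$. This proves (2) for $j\geq1$, and the case $j=0$ follows by subtraction.

Define $Q_0,\dots,Q_n\in\mathcal B(K)$ from $F_0,\dots,F_n$ in the same way. The maps

$$
a\mapsto\sum_{j=0}^m\chi_j(a)P_j,
\qquad
b\mapsto\sum_{k=0}^n\psi_k(b)Q_k
$$

are unital representations of $A$ and $B$ on $K$. Both send $c\in C$ to $\lambda(c)1_K$, so they define a finite-dimensional representation $\rho:M\to\mathcal B(K)$. By (1), (2) and their analogues for $B$,

$$
\|\rho(d)v-\pi(d)v\|\le\varepsilon\|v\|
\qquad(d\in S,\ v\in V). \tag{3}
$$

**Step 3: pass to the limit.** Extend operators on $K$ by zero on $K^\perp$. As $S$ and $V$ increase and $\varepsilon$ decreases, we obtain a net of \*-homomorphisms $\rho_i:M\to\mathcal B(H)$, indexed by $i=(S,V,\varepsilon)$. Let

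$$
N=\{y\in M:\ \rho_i(y)\to\pi(y)\text{ strongly}\}.
$$

The $\rho_i$ are contractive, and multiplication is strongly continuous on bounded sets. Therefore $N$ is a norm-closed subalgebra of $M$. By (3) it contains the self-adjoint generating set $A\cup B$, so $N=M$.

Since $\pi(x)\ne0$, it follows that $\rho_i(x)\neq0$ for some $i$. Thus $M$ is RFD. ∎

## 3. Remarks

**The separable formulation.** In [K], RFD means separable and embeddable in a product of matrix algebras. If $A$ and $B$ are separable, then so is $M$. The product of a separating family of finite-dimensional representations is injective, hence isometric, and gives the required embedding. Countably many factors suffice: for each term of a dense sequence in $M$, keep a sequence of factors that approximates its norm.

**More factors.** The same proof applies to any family of commutative unital algebras amalgamated over $C$. Take $S$ to be a finite subset of their disjoint union. For each factor that does not meet $S$, use the one-piece partition in Step 1. Such a factor contributes only $V$ to $K$, so $K$ is still finite-dimensional.

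**Units.** If the algebras or the inclusions are not unital, adjoin a new unit to each algebra. The universal property gives $(A*_CB)^+\cong A^+*_{C^+}B^+$. Subalgebras of RFD algebras are RFD, so the theorem holds in this case too.
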